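\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Cluster modular complexes, Grassmannians, and moduli spaces of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
The {\it cluster modular complex} $M(Q)$ of a quiver $Q$ is a polyhedral complex glued from generalised associahedra. Fock and Goncharov introduced it as a space on which the cluster modular group acts with finite stabilisers. It is contractible for Dynkin quivers and for surfaces without punctures.

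We show that contractibility fails in higher rank. The modular complex of a Grassmannian is contractible if and only if the Grassmannian is of finite cluster type. In all other cases it is neither rationally acyclic nor aspherical. Both properties also fail for the moduli spaces of $PGL_m$-local systems on a surface $S$, for all but finitely many pairs $(m,S)$ with $m\geq 3$.

The main tool applies to every quiver: the modular complex of a full subquiver is a retract of $M(Q)$. We also prove that the cluster complex of $\Gr(k,n)$ is not contractible when $n$ is a prime power.
\end{abstract}

\section{Introduction and main results}

\subsection{The modular complex and the contractibility problem}

A {\it quiver} in this paper is finite, with no loops and no $2$-cycles. Frozen vertices are discarded. The {\it cluster complex} $\Delta(Q)$ is the simplicial complex whose vertices are the cluster variables of $Q$ and whose {\it faces} are the subsets of clusters. The empty set counts as a face. A face is {\it of finite type} if only finitely many clusters contain it.

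\begin{definition}
The modular complex $M(Q)$ is the order complex of the poset of faces of finite type.
\end{definition}

This is the barycentric subdivision of the polyhedral complex defined in \cite[Section 2.6]{FG2}, see also \cite[Section 3.2]{GR}. The vertices of the polyhedral complex are the clusters, and its edges are the mutations. Its two-dimensional cells are squares and pentagons, and its higher cells are generalised associahedra.

The quotient of $M(Q)$ by the cluster modular group is the {\it modular orbifold}. It plays for $Q$ the part which the moduli space of curves plays for a surface. Its fundamental group is the special modular group \cite[Theorem 2.28]{FG2}. So one wants to know whether it is a classifying space.

\paragraph{The problem.} {\it Is $M(Q)$ contractible, or at least aspherical, for the Grassmannians and for the higher Teichm\"uller spaces?}

\paragraph{Earlier work.} For a Dynkin quiver $M(Q)$ is a polytope. For a surface with boundary and no punctures it is contractible by the theorems of Harer \cite{Har} and Hatcher \cite{Hat} on arc complexes. Fomin, Shapiro and Thurston \cite{FST} found the homotopy type of $\Delta(Q)$ for all surfaces. Closed surfaces with at least two punctures are exceptional there: they give spheres. Qiu and Tang \cite[Corollary 1.5]{QT1} proved that $\Delta(Q)$ is contractible for Euclidean quivers. Kaufman and Greenberg \cite[Conjecture 1.5]{KG} conjectured that $\Delta(Q)$ is a homotopy sphere for the doubly extended types. All these quivers are of finite mutation type, while almost all the quivers below are not.

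\subsection{Grassmannians and moduli spaces of local systems}

A space $X$ {\it dominates} a space $Y$ if there are maps $Y\to X\to Y$ whose composition is homotopic to the identity. Suppose that a connected complex $X$ dominates a sphere $S^d$ with $d\geq 2$. The map $S^d\to X$ lifts to any cover of $X$. Hence $\pi_d(X)$ is infinite, and no cover of $X$ is $\Q$-acyclic.

Let $2\leq k\leq n-2$, and let $Q_{k,n}$ be the quiver of Scott's cluster structure on $\Gr(k,n)$. It is of finite type exactly when $(k-2)(n-k-2)\leq 3$, see \cite{S}.

\begin{theorem}\label{TGr}
The following conditions are equivalent:
\begin{enumerate}
\item The quiver $Q_{k,n}$ is of finite type.
\item The complex $M(Q_{k,n})$ is contractible.
\item The complex $M(Q_{k,n})$ is $\Q$-acyclic.
\item The complex $M(Q_{k,n})$ is aspherical.
\end{enumerate}
More precisely, $M(Q_{k,n})$ dominates $S^7$ if $\min(k,n-k)\geq 3$ and $\max(k,n-k)\geq 6$. It always dominates the product of $\lfloor k/4\rfloor\lfloor (n-k)/4\rfloor$ copies of $S^6$.
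\end{theorem}

So the total Betti number is at least exponential in the dimension of $\Gr(k,2k)$. For $k\geq 8$ there are non-zero cup products in positive degrees, and the complex is not homotopy equivalent to a wedge of spheres.

Let $S$ be a connected oriented surface with punctures and marked boundary points, admitting an ideal triangulation. Denote by $\nu(S)$ the number of its triangles. Let $Q_m(S)$ be the quiver of the moduli space of framed $PGL_m$-local systems on $S$, defined in \cite{FG1}.

\begin{theorem}\label{TLoc}
The complex $M(Q_m(S))$ dominates
\begin{itemize}
\item the sphere $S^7$, if $m=3$ and $\nu(S)\geq 4$;
\item the sphere $S^6$, if $m\geq 4$ and $\nu(S)\geq 2$;
\item the sphere $S^7$, if $m\geq 6$.
\end{itemize}
This covers all but finitely many pairs $(m,S)$ with $m\geq 3$.
\end{theorem}

\subsection{Retractions onto faces}

Given a face $U$, choose a cluster containing it, and delete the vertices of $U$ from the quiver of this cluster. We get a quiver $Q_U$, well defined up to mutations. The link of $U$ in $\Delta(Q)$ is $\Delta(Q_U)$. The faces of finite type which contain $U$ span a subcomplex
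$$
M_U\subset M(Q), \qquad M_U = M(Q_U).
$$

\begin{theorem}\label{TRet}
Let $Q$ be any quiver.

i) For every face $U$ there is a simplicial retraction $M(Q)\to M_U$.

ii) The complex $M(Q)$ is contractible if and only if $\Delta(Q_U)$ is contractible for every face $U$ of infinite type, the empty face included. The same holds with ``$R$-acyclic'' in place of ``contractible'', for any commutative ring $R$.
\end{theorem}

Part i) has no counterpart for the cluster complex, where the link of a non-empty face is null-homotopic inside its star.

The complex $M(Q)$ is simply connected precisely when all relations between mutations follow from the square and pentagon relations. This is Property $(\star)$ of Kim and Yamazaki \cite{KY}. It fails for the torus with two punctures, see \cite[Remark 9.19]{FST} and \cite{KY}.

\begin{corollary}\label{CStar}
Property $(\star)$ is inherited by full subquivers. It fails for a quiver with $12$ vertices whose exchange matrix has determinant $1$. For fixed $b\geq 1$, consider the quivers on $N$ labelled vertices with multiplicities at most $b$. The proportion of them having Property $(\star)$ tends to zero as $N\to\infty$.
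\end{corollary}

The last result concerns the cluster complex itself.

\begin{theorem}\label{TSmith}
If $n$ is a power of a prime $p$, then $\Delta(Q_{k,n})$ is not $\F_p$-acyclic. In particular, it is not contractible.
\end{theorem}

\subsection{Concluding remarks}

\paragraph{Sources of the method.} The retraction is built from Bongartz completions, which were constructed for cluster algebras by Cao, Gyoda and Yurikusa \cite{CGY}. Fu, Geng and Liu \cite{FGL} used them to project the exchange graph onto a face. The faces $p_U(x)$ of Lemma \ref{Lp} are a form of the partial Bongartz completions of Qiu and Tang \cite{QT2}. The additional point needed here is Proposition \ref{Pfin}: the projection preserves finite type, and therefore acts on the cells of all dimensions. Section \ref{S3} uses the description of tubular cluster algebras by coherent sheaves due to Barot, Geiss, Kussin and Lenzing \cite{BKL}, \cite{BG}. The dimensions of the spheres found there are the ones predicted in \cite{KG}.

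\paragraph{What is not proved.} We do not find the full homotopy type of these modular complexes. We do not decide whether all Grassmannians have Property $(\star)$. The proof of Theorem \ref{TSmith} does not apply when $n$ has two distinct prime divisors.

\paragraph{The structure of the paper.} Section \ref{S2} contains the proofs of Theorem \ref{TRet} and Corollary \ref{CStar}. In Section \ref{S3} we construct spheres in three particular modular complexes. Theorems \ref{TGr}, \ref{TLoc} and \ref{TSmith} are proved in Section \ref{S4}.

\section{Retractions of modular complexes}\label{S2}

\subsection{Background on $g$-vectors}

The letters $s,t$ denote clusters, viewed as sets of cluster variables. The space $\R^t$ has a basis $\{e_x\}_{x\in t}$. We use the following known facts.

\begin{itemize}
\item[(A)] A seed is determined by its cluster, and the cluster complex does not depend on the frozen variables \cite{CKLP}. Any two clusters containing a face $U$ are joined by mutations at variables outside $U$, see \cite{CL}. This identifies the link of $U$ with $\Delta(Q_U)$.

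\item[(B)] Every cluster variable $y$ has a $g$-vector $g_t(y)\in\Z^t$, and $g_t(x)=e_x$ for $x\in t$. The $g$-vectors of any cluster form a basis. The relatively open cones
$$
C_t(U):=\sum_{u\in U}\R_{>0}\,g_t(u), \qquad C_t(\emptyset):=\{0\},
$$
are pairwise disjoint \cite{DWZ}, \cite{GHKK}. For a quiver of finite type they cover $\R^t$.

\item[(C)] Let $t'$ be the mutation of $t$ which replaces $z$ by $z'$, and let $(b_{xy})$ be the exchange matrix of $t$. Define $\varphi:\R^t\to\R^{t'}$ by
\begin{equation}\label{phi}
\varphi(\theta)_{z'}=-\theta_z,\qquad
\varphi(\theta)_x=\theta_x+\max(b_{xz},0)\,\theta_z-b_{xz}\min(\theta_z,0)\quad (x\neq z').
\end{equation}
Then $\varphi$ is linear on the closure of each cone $C_t(U)$, and $\varphi(g_t(y))=g_{t'}(y)$ for all $y$, see \cite{DWZ}. So it maps $C_t(U)$ onto $C_{t'}(U)$.

\item[(D)] Given a cluster $s$, let $\{c_t^{s,y}\}_{y\in s}$ be the basis of linear forms on $\R^t$ dual to $\{g_t(y)\}_{y\in s}$. These forms are the $c$-vectors \cite{NZ}. Each of them is {\it sign-coherent}: its values on the vectors $e_x$ are all $\geq 0$ or all $\leq 0$, see \cite{DWZ}, \cite{GHKK}.

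\item[(E)] For every face $U$ and every cluster $t$ there is a cluster $s\supset U$ such that $c_t^{s,y}(e_x)\geq 0$ for all $y\in s-U$ and $x\in t$. It is the {\it Bongartz completion} of $U$ with respect to $t$, see \cite{CGY}.
\end{itemize}

\subsection{The projection to a face}

Fix a face $U$, and put $g_t(U):=\sum_{u\in U}g_t(u)$.

\begin{lemma}\label{Lp}
For every cluster variable $x$ there is a unique face $p_U(x)\supset U$ such that, for every cluster $t\ni x$ and all sufficiently small $\varepsilon>0$,
\begin{equation}\label{defp}
g_t(U)+\varepsilon e_x\in C_t(p_U(x)).
\end{equation}
These faces have the following properties.

a) For a given cluster $t$, all the faces $p_U(x)$ with $x\in t$ lie in one cluster.

b) For every cluster $t\ni x$, the vector $e_x$ lies in the span of the $g_t(y)$ with $y\in p_U(x)$.

c) If $U\cup\{x\}$ is a face, then $p_U(x)=U\cup\{x\}$.
\end{lemma}

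\begin{proof}
Fix $t\ni x$, and take the cluster $s$ provided by (E). Then
$$
g_t(U)+\varepsilon e_x=\sum_{u\in U}\bigl(1+\varepsilon c_t^{s,u}(e_x)\bigr)g_t(u)+\varepsilon\sum_{y\in s-U}c_t^{s,y}(e_x)\,g_t(y).
$$
For small $\varepsilon$ the coefficients in the first sum are positive. Those in the second sum are non-negative. So (\ref{defp}) holds for this $t$ with
$$
p_U(x)=U\cup\{y\in s-U~|~c_t^{s,y}(e_x)>0\}.
$$
By (B) no other face satisfies it.

Now mutate $t$ at a variable $z\neq x$. Formula (\ref{phi}) gives $\varphi(\theta+\varepsilon e_x)=\varphi(\theta)+\varepsilon e_x$, and (C) gives $\varphi(g_t(U))=g_{t'}(U)$. Applying $\varphi$ to (\ref{defp}), we find that the same face works for $t'$. By (A) it works for every cluster containing $x$.

Property a) holds since $s$ does not depend on $x\in t$. Property b) follows by subtracting $g_t(U)$ from (\ref{defp}). To get c), choose $t\supset U\cup\{x\}$.
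\end{proof}

For any face $W$ set
$$
r_U(W):=U\cup\bigcup_{x\in W}p_U(x).
$$
By a) this is a face. The map $r_U$ preserves inclusions. By c) it fixes every face containing $U$.

\begin{proposition}\label{Pfin}
If $W$ is of finite type, then so is $r_U(W)$.
\end{proposition}

\begin{proof}
Put $V:=r_U(W)$. Let $s\supset V$ be a cluster, and let $y\in s-V$. For any cluster $t'\supset W$, the form $c_{t'}^{s,y}$ kills the $g$-vectors of the elements of $V$. So Lemma \ref{Lp} b) gives
\begin{equation}\label{van}
c_{t'}^{s,y}(e_x)=0\qquad\mbox{for all $x\in W$ and all clusters $t'\supset W$}.
\end{equation}

Fix a cluster $t\supset W$. Put $J:=t-W$, and let ${\rm pr}:\R^t\to\R^J$ be the coordinate projection. The full subquiver on $J$ is of finite type, so its $g$-vector cones form a finite complete fan in $\R^J$. Let ${\cal H}$ be the finite set of hyperplanes spanned by its cones of codimension one.

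\vskip 2mm
{\it Claim. The kernel of $c_t^{s,y}$ is ${\rm pr}^{-1}(H)$ for some $H\in{\cal H}$.}
\vskip 2mm

Take $\theta\in C_t(s-\{y\})$, and suppose that ${\rm pr}(\theta)$ lies on none of the hyperplanes in ${\cal H}$. Then it lies in the open cone of a cluster of the subquiver. Choose a sequence of mutations of the subquiver leading to that cluster. Applied to $t$, the same sequence produces a cluster $t'\supset W$. By (C) it carries $\theta$ to a point $\theta'\in C_{t'}(s-\{y\})$.

In (\ref{phi}), when $z\notin W$, the coordinates outside $W$ transform among themselves by the rule for the subquiver. Hence all coordinates of $\theta'$ outside $W$ are strictly positive. The form $c_{t'}^{s,y}$ is non-zero and sign-coherent. By (\ref{van}) it involves only these coordinates. Therefore $c_{t'}^{s,y}(\theta')\neq 0$. This is a contradiction, since the form vanishes on $C_{t'}(s-\{y\})$.

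So the cone $C_t(s-\{y\})$ is covered by the finitely many hyperplanes ${\rm pr}^{-1}(H)$. It is a non-empty open subset of the hyperplane ${\rm Ker}\,c_t^{s,y}$. The Claim follows.

\vskip 2mm
Assign to each cluster $s\supset V$ the non-empty set
$$
D_s:=\{\theta\in\R^t~|~c_t^{s,y}(\theta)>0\mbox{ for all }y\in s-V\}.
$$
If $\theta\in D_s$, then $\theta+\lambda g_t(V)\in C_t(s)$ for all large $\lambda$. So by (B) the sets $D_s$ are pairwise disjoint. By the Claim each of them is an intersection of open half-spaces taken from one finite list. Hence there are only finitely many clusters $s\supset V$.
\end{proof}

\paragraph{Proof of Theorem \ref{TRet} i).} The map $r_U$ is an order preserving retraction of the poset of faces of finite type onto the subposet of those containing $U$. It induces a simplicial retraction of the order complexes. \qed

\paragraph{Proof of Corollary \ref{CStar}.} A retract of a simply connected space is simply connected. This gives the first claim.

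The twice punctured torus has a quiver $Q_0$ with six vertices and no multiple arrows, which does not have Property $(\star)$, see \cite[Example 1]{KY}. Attach to each vertex $i$ a new mutable vertex $i'$ by one arrow $i'\to i$. The new exchange matrix has determinant $1$, and $Q_0$ is a full subquiver.

Finally, choose $\lfloor N/6\rfloor$ disjoint ordered sets of six vertices. In a uniformly random quiver they carry copies of $Q_0$ independently, each with probability $(2b+1)^{-15}$. \qed

\subsection{Comparing the modular and cluster complexes}

If $Q$ is of infinite type, then the empty face is not a vertex of $M(Q)$. So $M(Q)$ is a subcomplex of the barycentric subdivision of $\Delta(Q)$.

\begin{lemma}\label{Lcomp}
Let $Q$ be of infinite type. Suppose that $\Delta(Q_U)$ is contractible for every \underline{non-empty} face $U$ of infinite type. Then $M(Q)\subset\Delta(Q)$ is a homotopy equivalence. If these complexes are only $R$-acyclic, the inclusion is an isomorphism on homology with coefficients in $R$.
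\end{lemma}

\begin{proof}
Adjoin the non-empty faces of infinite type to the poset of faces of finite type, in order of decreasing cardinality. Faces of equal cardinality are incomparable, so we can adjoin them simultaneously.

When $U$ is adjoined, all faces strictly containing $U$ are present. No proper subset of $U$ is present, since such a subset is also of infinite type. So we attach a cone over the barycentric subdivision of the link $\Delta(Q_U)$. By hypothesis this does not change the homotopy type, respectively the homology. After finitely many steps we get all of $\Delta(Q)$.
\end{proof}

\paragraph{Proof of Theorem \ref{TRet} ii).} If $Q$ is of finite type, then $M(Q)$ is a cone, and there are no faces of infinite type. If $Q$ is of infinite type, the ``if'' part is given by Lemma \ref{Lcomp}.

Conversely, let $M(Q)$ be contractible. By i) every $M(Q_U)$ is contractible. Suppose that there is a face $U$ of infinite type with $\Delta(Q_U)$ not contractible, and take a maximal one. Lemma \ref{Lcomp} applies to $Q_U$, and shows that $\Delta(Q_U)$ is homotopy equivalent to $M(Q_U)$. This is a contradiction. The argument for homology is the same. \qed

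\section{Spheres in modular complexes of tubular type}\label{S3}

\begin{proposition}\label{Ptub}
The modular complexes of types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ dominate the spheres $S^5$, $S^6$, $S^7$ respectively.
\end{proposition}

Write $\Delta$ and $M$ for the cluster and modular complexes of one of these types. The number $N$ of vertices of the quiver is $8$, $9$ or $10$. So the sphere in question is $S^{N-3}$.

\paragraph{1. Coherent sheaves.} Let ${\mathbb X}$ be the weighted projective line with the weights
$$
(p_1,p_2,p_3)=(3,3,3),\quad (4,4,2),\quad (6,3,2)
$$
respectively. Then $N-2=\sum_i(p_i-1)$. A coherent sheaf $E$ is {\it exceptional} if it is indecomposable and ${\rm Ext}^1(E,E)=0$. We use the following facts from \cite{GL}, \cite{BKL}, \cite{BG}.

\begin{itemize}
\item[(F)] The vertices of $\Delta$ are the exceptional sheaves on ${\mathbb X}$. A set of them is a face if and only if ${\rm Ext}^1(E,F)=0$ for all its members $E,F$.

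\item[(G)] The group $K_0({\mathbb X})$ has rank $N$. The quadratic form $q$ of the Euler pairing $\dim{\rm Hom}-\dim{\rm Ext}^1$ is positive semidefinite. Its radical has rank two, and contains the class $\delta$ of the skyscraper at an ordinary point.

\item[(H)] The exceptional torsion sheaves lie in three mutually orthogonal tubes, of ranks $p_1,p_2,p_3$. The classes of the simple objects $S_{ij}$, $j\in\Z/p_i$, of each tube add up to $\delta$. Twists by line bundles rotate each tube transitively.

\item[(I)] Let $T(p_1,p_2,p_3)$ be the quiver with a double arrow $a\Rightarrow b$ and, for each $i$ with $p_i>1$, an oriented triangle $a\Rightarrow b\to v_{i,1}\to a$ with a tail
$$
v_{i,1}\to v_{i,2}\to\cdots\to v_{i,p_i-1}.
$$
It is the quiver of the cluster given by the ``squid'' tilting sheaf, see also \cite[Lemma 6.4]{FuG}. Here $a,b$ are line bundles, and $v_{i,j}$ is a sheaf of length $p_i-j$ in the $i$-th tube. For weights with $\sum_i 1/p_i>1$, the quiver $T(p_1,p_2,p_3)$ is mutation equivalent to a Euclidean quiver, see also \cite{KG}.
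\end{itemize}

\paragraph{2. The torsion subcomplex.} Let $L$ be the quotient of $K_0({\mathbb X})\otimes\R$ by the radical of $q$. It has dimension $N-2$. Send each vertex of $\Delta$ to its class in $L$, and extend linearly over the simplices. For a point $\sum\lambda_EE$ of a simplex, (F) gives
$$
q\Bigl(\sum\lambda_E[E]\Bigr)=\sum_{E,F}\lambda_E\lambda_F\dim{\rm Hom}(E,F)>0.
$$
So we get a continuous map
$$
w:\Delta\lra L-\{0\}.
$$
Let $\Sigma\subset\Delta$ be the subcomplex spanned by the torsion sheaves.

\begin{lemma}\label{Lsph}
The restriction of $w$ to $\Sigma$, followed by the radial projection, is a homeomorphism $\Sigma\to S^{N-3}$.
\end{lemma}

\begin{proof}
By (G) and (H), the classes $[S_{ij}]$ define a linear map
$$
\bigoplus_{i=1}^3\R^{\Z/p_i}/\R(1,\ldots,1)\lra L.
$$
The pull back of $q$ is $\frac12\sum_{i,j}(\xi_{i,j}-\xi_{i,j+1})^2$, which is positive definite. So the map is injective. Comparing dimensions, it is an isomorphism.

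In a tube of rank $p$, an exceptional object is given by the set of its composition factors. This is a non-empty proper cyclic interval in $\Z/p$. Two such objects have no extensions in either direction exactly when their intervals are nested, or else disjoint and not adjacent. Call such intervals {\it compatible}.

The union of a compatible family of intervals is a proper subset of $\Z/p$. So a positive combination of their indicator functions has minimum zero. Conversely, every function $\xi$ on $\Z/p$ with minimum zero is such a combination in exactly one way. Its intervals are the connected components of the sets $\{\xi>h\}$, $h\geq 0$, and the coefficient of an interval is the measure of the set of $h$ for which it occurs.

Thus every non-zero vector of $L$ is a positive combination of the classes in a unique face of $\Sigma$, with unique coefficients. So the map $\Sigma\to S^{N-3}$ is a continuous bijection. Since $\Sigma$ is finite, it is a homeomorphism.
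\end{proof}

\paragraph{3. Moving the sphere to the modular complex.} The faces of $\Sigma$ are of infinite type, so $\Sigma$ does not lie in $M$. We deform it into $M$.

\begin{lemma}\label{Lcon}
For every non-empty face $\sigma$ of $\Sigma$, the complex $M_\sigma$ is contractible.
\end{lemma}

\begin{proof}
Pick $E\in\sigma$. By (H) and (I), after a twist by a line bundle $E$ is one of the vertices $v_{i,j}$. Deleting it leaves a quiver of type $A$, possibly empty, and the quiver $T(p'_1,p'_2,p'_3)$ in which $p_i$ is replaced by $j<p_i$. Since $\sum 1/p_i=1$, we have $\sum 1/p'_i>1$. So the second quiver is of Euclidean type.

Every connected component of a full subquiver of a quiver of Dynkin or Euclidean type is again of Dynkin or Euclidean type. Indeed, it is mutation equivalent to an acyclic quiver \cite{BMR}. It is mutation finite, with multiplicities at most two \cite{DO}. So the classification in \cite{BR} applies.

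Therefore, for any face $U\supset\sigma$ of infinite type, $\Delta(Q_U)$ is a join of cluster complexes, one of which is of Euclidean type. That factor is contractible \cite[Corollary 1.5]{QT1}, and hence so is the join. Now apply Theorem \ref{TRet} ii) to $Q_\sigma$.
\end{proof}

\paragraph{Proof of Proposition \ref{Ptub}.} A simplex of the barycentric subdivision of $\Sigma$ is a chain of non-empty faces $\sigma_0\subset\cdots\subset\sigma_j$. We have $M_{\sigma_0}\supset\cdots\supset M_{\sigma_j}$. By Lemma \ref{Lcon} and induction on skeleta, there is a map $f:\Sigma\to M$ sending each such simplex into $M_{\sigma_0}$.

Let $B_\sigma\subset\Delta$ be the order complex of the poset of \underline{all} faces containing $\sigma$. It is a cone. The complex $B_{\sigma_0}$ contains both the above simplex and $M_{\sigma_0}$. So a second induction on skeleta shows that $f$ is homotopic in $\Delta$ to the inclusion of $\Sigma$. By Lemma \ref{Lsph} the composition
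$$
\Sigma\stackrel{f}{\lra}M\subset\Delta\stackrel{w}{\lra}L-\{0\}
$$
is a homotopy equivalence. \qed

\section{Grassmannians and moduli spaces of local systems}\label{S4}

\subsection{The modular complexes}

By Theorem \ref{TRet} i), the complex $M(Q)$ dominates $M(Q')$ whenever $Q'$ is a full subquiver of a quiver mutation equivalent to $Q$.

\paragraph{1. Proof of Theorem \ref{TGr}.} Condition 1 implies condition 2, which implies 3 and 4.

Take for $Q_{k,n}$ the standard quiver: a $(k-1)\times(n-k-1)$ grid of vertices, with a diagonal in each square, all squares being oriented alike. A rectangular block of its vertices spans the quiver of a smaller Grassmannian. A $3\times 3$ block gives $\Gr(4,8)$, which is of type $E_7^{(1,1)}$. A $2\times 5$ or $5\times 2$ block gives $\Gr(3,9)\cong\Gr(6,9)$, which is of type $E_8^{(1,1)}$, see \cite[Section 12]{FST}. With Proposition \ref{Ptub} this proves the claim about $S^7$.

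Delete every fourth row and every fourth column of the grid. What remains contains $\lfloor k/4\rfloor\lfloor(n-k)/4\rfloor$ blocks of size $3\times 3$, with no arrows between different blocks. For a disjoint union of quivers, the poset of faces of finite type is the product of the corresponding posets. So the modular complex is the product of the modular complexes. This proves the claim about copies of $S^6$.

If $(k-2)(n-k-2)\geq 4$, then either $k,n-k\geq 4$, or one of these numbers is $3$ and the other is at least $6$. In both cases $M(Q_{k,n})$ dominates a sphere of dimension at least six. So conditions 3 and 4 fail. \qed

\paragraph{2. Proof of Theorem \ref{TLoc}.} Fix an ideal triangulation of $S$. The vertices of $Q_m(S)$ lie inside its triangles and on its internal edges, and each arrow is contributed by a triangle.

Given $j\leq\nu(S)$, choose a subtree with $j$ vertices in the dual graph. Keep only the vertices of $Q_m(S)$ inside the chosen triangles and on the edges dual to the subtree. They span a full subquiver, which is the quiver $Q_m(P_{j+2})$ of a polygon with $j+2$ vertices.

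Fraser \cite{Fr} proved that $Q_m(P_{2r})$ is mutation equivalent to $Q_{m,rm}$. For $m=3$, $j=4$ we get $Q_{3,9}$. For $m\geq 4$, $j=2$ we get $Q_{m,2m}$. So the first two claims follow from Theorem \ref{TGr}.

For $m\geq 6$, the triangular grid $Q_m(P_3)$ contains $Q_6(P_3)$ as a full subquiver. The latter is the quiver of the maximal unipotent subgroup of $SL_6$, and is of type $E_8^{(1,1)}$, see \cite{GLS} and \cite[Section 12]{FST}. This gives the third claim.

The remaining pairs with $m\geq 3$ have $m\leq 5$ and $\nu(S)\leq 3$. There are finitely many of them. \qed

\subsection{The cyclic shift and the cluster complex}

We use Smith's fixed point theorem \cite[Chapter III]{Br}: a finite $p$-group has a fixed point if it acts simplicially on a finite-dimensional $\F_p$-acyclic complex, or smoothly on a Euclidean space.

\paragraph{Proof of Theorem \ref{TSmith}.} The twisted cyclic shift $\rho$ acts on the affine cone over $\Gr(k,n)$ by rotating the indices of the Pl\"ucker coordinates. It generates a group of order $n$, which is a $p$-group. It permutes the frozen variables, and it permutes the clusters.

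Let $Y$ be the set of real points of the cone where all Pl\"ucker coordinates are positive and all frozen ones equal $1$. Every cluster identifies $Y$ with $\R_{>0}^{(k-1)(n-k-1)}$. The set $Y$ embeds in the positive Grassmannian, on which $\rho$ has exactly one fixed point \cite{K}. So $\rho$ has at most one fixed point in $Y$.

Suppose that $\Delta(Q_{k,n})$ is $\F_p$-acyclic. Then $\rho$ fixes a point of it. The support of this point is a non-empty $\rho$-invariant face $U$. For $\lambda>0$ put
$$
Y_\lambda:=\{y\in Y~|~u(y)=\lambda\mbox{ for all }u\in U\}.
$$
This set is $\rho$-invariant. A cluster containing $U$ identifies it with a Euclidean space. So $\rho$ has a fixed point in each $Y_\lambda$. These sets are pairwise disjoint, which is a contradiction. \qed

\paragraph{Remark.} Both $8$ and $9$ are prime powers. So Theorems \ref{TSmith} and \ref{TRet} ii) give a second proof that conditions 1 and 2 of Theorem \ref{TGr} are equivalent. This proof does not use Section \ref{S3}.

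\end{document}
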